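# Determining the heavy-quark effective electro-weak mixing angles at a super Z-factory without computing the hadronic dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy-flavour asymmetry measured on the $Z$ pole is an electro-weak factor times a hadronic dilution. The dilution has to be computed or calibrated, and this limits the determination of $\sin^2\theta^{f}_{\rm eff}$ ($f=c,b$). We show how to eliminate it by using $\gamma$–$Z$ interference. For single-boson exchange we derive a relation between $A_{FB}$ and $A^{FB}_{LR}$ that holds at any energy, is exact in the strong interaction and includes initial-state radiation. With a polarized beam, two energies then give the quark vector coupling, and the dilution cancels at each energy separately. With unpolarized beams three energies suffice, up to an absorptive phase that we compute at leading order. Explicit remainders are derived for both methods. Under stated assumptions, the polarized method has a QCD-modelling uncertainty of about $3\times10^{-5}$ on $\sin^2\theta^b_{\rm eff}$ and $5\times10^{-6}$ on $\sin^2\theta^c_{\rm eff}$, roughly forty times below the present estimates for the pole method.

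## I. Introduction

In the Standard Model (SM) a single mixing angle governs the couplings of the $Z$ boson to all fermions. Loop corrections, and possibly new physics, turn it into flavour-dependent effective angles. Those of the quarks are poorly known: LEP and SLC obtained $\sin^2\theta^b_{\rm eff}=0.281\pm0.016$ and $\sin^2\theta^c_{\rm eff}=0.2355\pm0.0059$ [1].

Zheng, Chang and Feng [2] proposed to measure these angles at a super $Z$-factory through the asymmetries of doubly heavy hadrons, whose flavour and direction are unambiguous. In their leading-order calculation the wave function and $\alpha_s$ cancel, but the quark masses do not. Their two mass choices give $A^{FB}_{LR}(B_c)=-0.634$ and $-0.611$, a difference equivalent to $0.05$ in $\sin^2\theta^b_{\rm eff}$.

Every pole measurement contains such a hadronic factor, and much work has gone into controlling it. It is known at second order in QCD [3], and its departure from unity can be reduced by acollinearity cuts [4] or with energetic, exclusively reconstructed hadrons [5]. Lee and Moult [6] recently defined the asymmetry as a flavour flux, which they evaluated to third order, with hadronization corrections of order $\Lambda_{\rm QCD}/m_Q$. Efficiencies and wrong signs still rescale that flux, and their calibration is expected to be one of the limits at a future $Z$-factory [7].

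The 2026 assessment by de Blas et al. [8] puts the present QCD-modelling error of $A^{b,c}_{FB}$ at one part in $10^3$. Its most aggressive scenario assumes a fifty-fold improvement in hadronization uncertainties, which existing models are not expected to deliver.

Here we remove the factor instead of computing it. The closest earlier idea is due to SLD [9], who used the cancellation of the dilution in the ratio of unpolarized to polarized charge asymmetries on the pole. Bernreuther, Chen, Lu and Si [10] checked that this ratio is free of QCD corrections at second order for $b$ quarks on the pole, and gave its Born value for top quarks at high energy. On the pole, however, the ratio measures only the electron coupling.

We also draw on three other ideas. Interference has been used to discuss the signs of the $Zb\bar b$ couplings [11] and proposed for measuring $\alpha(m_Z)$ [12]. The zero of an asymmetry is a clean observable in $B\to K^*\ell\ell$ [13]. The mass dependence of the Drell–Yan asymmetry constrains its dilution [14].

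What we add is the exact hadron-level relation away from the pole, the identification of all strong-interaction effects that survive in it, and two determinations of the quark angles with explicit remainders. They apply to doubly heavy baryons and equally to ordinary heavy hadrons, which are far more abundant.

Section II contains the derivations. Section III gives the size of the corrections and the sensitivities, all from closed formulas. Section IV discusses the limitations and concludes.

## II. The asymmetries of tagged hadrons and their exact relation to the effective mixing angles

**Couplings and observables.** As in Ref. [2], one photon or $Z$ is exchanged and the effective couplings are real. The electron is massless and may radiate any number of photons. Interference between initial- and final-state radiation is left out. No approximation is made in the strong interaction.

We write the quark vector coupling $v_q=t_{3L}(q)-2Q_q\sin^2\theta^q_{\rm eff}$ as $v_q=2Q_q\xi_q$, and define

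$$
\xi_q=\frac{1}{4|Q_q|}-\sin^2\theta^q_{\rm eff},\qquad \epsilon=1-4\sin^2\theta^{\rm lept}_{\rm eff}. \tag{1}
$$

For collision energy $\sqrt s$ and hadronic mass $\sqrt{s'}$, the ratio of $Z$ to photon exchange is $\kappa/\zeta$, where

$$
\zeta=y+i\gamma_Z,\quad y=1-\frac{m_Z^2}{s'},\quad \gamma_Z=\frac{\Gamma_Z}{m_Z},\quad \kappa=\frac{1}{4\sin^2\theta_W\cos^2\theta_W}. \tag{2}
$$

Let $\lambda=+1$ denote a left-handed electron and $\lambda=-1$ a right-handed one. Its $Z$ coupling is $-(\epsilon+\lambda)/2$. With $V_q^\mu=\bar q\gamma^\mu q$ and $A^\mu=\sum_q a_q\bar q\gamma^\mu\gamma_5q$, summed over all six flavours, the hadrons are created by the current

$$
J_\lambda=-\frac1\zeta\Big\{\sum_qQ_q\big[\zeta+\kappa(\epsilon+\lambda)\xi_q\big]V_q-\frac\kappa2(\epsilon+\lambda)A\Big\}. \tag{3}
$$

An asymmetry measurement assigns a signed weight to each event. After averaging over weak decays and detector response, this weight is a Hermitian operator $O$ on the hadronic states, which we call the tag. We require two properties:

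1. $O$ is odd under charge conjugation of the hadrons.
2. $O$ is even under reflection in a plane containing the beam.

Both hold for a prompt spin-zero hadron with any momentum-dependent efficiency, wrong-sign probability and angular resolution, provided these are the same for particle and antiparticle. For a baryon the response must also be independent of its spin.

Let $D_\lambda$ be the cross section weighted by $O$. Then

$$
A_{FB}=\frac{D_++D_-}{\sigma_L+\sigma_R},\qquad A^{FB}_{LR}=\frac{D_+-D_-}{\sigma_L+\sigma_R}. \tag{4}
$$

The observables of Ref. [2] correspond to the weight $\frac12{\rm sgn}\cos\theta$ for a hadron $H$ and the opposite weight for $\bar H$, because CP invariance gives $\sigma_F(H)=\sigma_B(\bar H)$ for each $\lambda$.

**The exact relation.** Let $\ell_\lambda^\mu$ be the leptonic current, including the radiated photons, the factor $e^2/s'$ and the flux normalization. For two hadronic currents define

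$$
\langle J,J'\rangle_\lambda=\sum\,\langle0|(\ell_\lambda\!\cdot\! J)^\dagger|X\rangle\langle X|O|X'\rangle\langle X'|\ell_\lambda\!\cdot\! J'|0\rangle , \tag{5}
$$

where the sum covers the photon states and the hadronic out-states of mass $\sqrt{s'}$. Thus $D_\lambda=\int ds'\langle J_\lambda,J_\lambda\rangle_\lambda$. Introduce the complex measures

$$
dM_q=-\kappa Q_q|\zeta|^{-2}\langle V_q,A\rangle_+\,ds',\qquad dM=\sum_qdM_q ,
$$

and, for $K\neq0$, the real numbers

$$
K={\rm Re}\!\int\! dM,\quad \tau=\frac{{\rm Im}\int dM}{K},\quad \bar y=\frac{{\rm Re}\int y\,dM}{K},\quad w_q=\frac{{\rm Re}\int dM_q}{K}. \tag{6}
$$

Here $K$ contains the line shape and the dilution, and $\tau$ is the tangent of an absorptive phase. The mean $\bar y$ equals $1-m_Z^2/s$ when there is no radiation. The flavour weights $w_q$ sum to one, and we put $\bar\xi=\sum_qw_q\xi_q$. For every tag with properties 1 and 2,

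$$
D_\lambda=K(1+\lambda\epsilon)\big[\bar y+\gamma_Z\tau+\kappa(\epsilon+\lambda)\bar\xi\,\big], \tag{7}
$$

and consequently

$$
\boxed{\,T\equiv\frac{A_{FB}-\epsilon A^{FB}_{LR}}{A^{FB}_{LR}-\epsilon A_{FB}}=\epsilon+\frac{\bar y+\gamma_Z\tau}{\kappa\bar\xi}\,}. \tag{8}
$$

*Proof.* Hadronic charge conjugation leaves the vacuum and $A$ invariant, and reverses $V_q$ and $O$. Applying it to Eq. (5) gives

$$
\langle V_q,V_{q'}\rangle_\lambda=\langle A,A\rangle_\lambda=0 .
$$

The reflection is a symmetry of QCD and QED. It preserves the beam momenta and $O$, reverses $\lambda$, and gives $A$ an extra sign relative to $V_q$. Hence $\langle V_q,A\rangle_\lambda=\lambda\langle V_q,A\rangle_+$.

Since $O$ is Hermitian, $\langle A,V_q\rangle_\lambda=\langle V_q,A\rangle_\lambda^*$. Inserting Eq. (3) and using $\lambda(\epsilon+\lambda)=1+\lambda\epsilon$, we find

$$
D_\lambda=(1+\lambda\epsilon)\,{\rm Re}\sum_q\int dM_q\,\big[y-i\gamma_Z+\kappa(\epsilon+\lambda)\xi_q\big],
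$$

which is Eq. (7). By Eq. (4), the numerator and denominator of $T$ are proportional to

$$
\begin{aligned}
(1-\epsilon)D_++(1+\epsilon)D_-&=2K(1-\epsilon^2)(\bar y+\gamma_Z\tau+\epsilon\kappa\bar\xi),\\
(1-\epsilon)D_+-(1+\epsilon)D_-&=2K(1-\epsilon^2)\kappa\bar\xi .
\end{aligned}
$$

Their ratio is Eq. (8). ∎

The argument uses neither factorization nor a perturbative or heavy-quark expansion. As a check, set $\bar y=\tau=0$, as for a tree-level calculation on the pole. Then $A_{FB}/A^{FB}_{LR}=2\epsilon/(1+\epsilon^2)=0.143$ for any hadron and any quark masses, in agreement with every row of Table I of Ref. [2]. The quark coupling drops out there together with $K$. Away from the pole it remains, in the slope of $T$.

**Polarized beam, two energies.** Take a tag that selects one flavour, so that $\bar\xi=\xi_f$. Other flavours are treated below. Measure $T_1$ and $T_2$ on opposite sides of the pole. Let $\bar y^0_i$ be the mean of $y$ in a positive reference distribution $d\mu_i$, built from the QED radiator, the line shape and a model of the response. The proposed determination is

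$$
\sin^2\hat\theta^f_{\rm eff}=\frac1{4|Q_f|}-\hat\xi,\qquad \hat\xi=\frac{\bar y_2^0-\bar y_1^0}{\kappa\,(T_2-T_1)}. \tag{9}
$$

Suppose the true distribution at energy $i$ is ${\rm Re}\,dM=c_i\,e^{u_i(y)}d\mu_i$, with $|u_i'|\le\delta k$ and arbitrary nonzero constants $c_1,c_2$. Let $\sigma_i^2$ be the largest variance of $y$ among the normalized distributions proportional to $e^{tu_i}d\mu_i$, $0\le t\le1$. Then

$$
\left|\frac{\xi_f}{\hat\xi}-1\right|\le\frac{\gamma_Z|\tau_2-\tau_1|+\delta k\,(\sigma_1^2+\sigma_2^2)}{|\bar y_2^0-\bar y_1^0|}. \tag{10}
$$

*Proof.* Equation (8) gives

$$
\frac{\xi_f}{\hat\xi}=\frac{\bar y_2-\bar y_1+\gamma_Z(\tau_2-\tau_1)}{\bar y_2^0-\bar y_1^0}.
$$

The mean $\langle y\rangle_t$ runs from $\bar y_i^0$ at $t=0$ to $\bar y_i$ at $t=1$. For two independent draws $y,y'$,

$$
\frac{d\langle y\rangle_t}{dt}=\frac12\big\langle(y-y')[u_i(y)-u_i(y')]\big\rangle_t .
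$$

The modulus of the right-hand side is at most $\delta k\,\sigma_i^2$. Integrating over $t$ gives $|\bar y_i-\bar y_i^0|\le\delta k\,\sigma_i^2$, and Eq. (10) follows. ∎

The dilution may therefore be unknown, and different at the two energies. A constant phase cancels too. What remains is the change of the phase, suppressed by $\Gamma_Z/m_Z$, and the error $\delta k$ on the logarithmic slope of the response, suppressed by the radiative variance.

**Unpolarized beams, three energies.** Equation (7) gives $D_++D_-=2K(\bar y+\gamma_Z\tau+2\epsilon\kappa\bar\xi)$. First omit the radiation. The asymmetry then vanishes at $y=-X$, where

$$
X=2\epsilon\kappa\bar\xi+\gamma_Z\tau , \tag{11}
$$

with $\bar\xi$ and $\tau$ evaluated at the zero. Its position does not depend on $K$.

The collider need not run at the zero. Remove the line shape by writing

$$
d(y)\equiv s|\zeta|^2(D_++D_-)=k(y)(y+X),
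$$

and assume that the response $k$ is twice continuously differentiable. Let $p$ be the quadratic through three measured values $d(y_i)$, and let $-\hat X$ be its root near $-X$. Then

$$
\hat X-X=\frac{k''(z)}{2p'(z')}\prod_{i=1}^3(y_i+X), \tag{12}
$$

for some $z$ in the scanned interval and $z'$ between $-X$ and $-\hat X$.

*Proof.* In terms of divided differences, $d(y)-p(y)=d[y_1,y_2,y_3,y]\prod_i(y-y_i)$. Since $d(-X)=0$, we have $d[y,-X]=k(y)$, so

$$
d[y_1,y_2,y_3,-X]=k[y_1,y_2,y_3]=\tfrac12k''(z).
$$

Thus $p(-X)=\frac12k''(z)\prod_i(y_i+X)$. The mean value theorem gives $p(-X)=p'(z')(\hat X-X)$. ∎

Both the size and the slope of $k$ drop out. So does any correction to $k$ proportional to $m_f^2/s$, which is linear in $y$.

This cancellation survives radiation if the tag is the beam-axis component of a vector defined in the hadronic rest frame. Rotational invariance then makes the hadronic matrix element in Eq. (5) equal to $i\varepsilon^{ijk}$ times a function of $s'$. The three measurements become pure-QED integrals of $d(y)$. One chooses the quadratic $p$ that has the same three integrals, assumed independent on quadratics. If $k$ is linear, then $p=d$ and $\hat X=X$ exactly. For laboratory-frame tags the acceptance for boosted events must also be modelled.

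**Other flavours.** A tag for flavour $f$ can respond to a current $V_q$ with $q\ne f$. Then

$$
\bar\xi-\xi_f=\sum_{q\ne f}w_q(\xi_q-\xi_f). \tag{13}
$$

For equal mixing angles, flavours with the same charge as $f$ do not contribute, and the others have $|\xi_q-\xi_f|=3/8$. Because $\bar y+\gamma_Z\tau$ has opposite signs at the two energies, Eq. (10) remains valid with $\xi_f$ replaced by a weighted harmonic mean of $\bar\xi_1$ and $\bar\xi_2$.

Misidentified events contribute to $w_q$ and have to be subtracted. The irreducible part is of high order. Consider a parton-level tag that is odd under $f\leftrightarrow\bar f$ and even under $q\leftrightarrow\bar q$. Then $w_q=O(\alpha_s^3)$ for singly heavy hadrons, and $w_q=O(\alpha_s^2)$ for $\Xi_{ff}$ and $\Omega_{ff}$ in the diquark description of Ref. [2].

*Proof.* We use the standard Furry argument (compare Ref. [3]). A contributing cut diagram has a $q$ loop carrying $V_q$ and at least one $f$ loop. Colour requires at least two gluon vertices on each. At order $g_s^4$ each has exactly two, and one of the loops lacks the axial vertex.

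If it is the $q$ loop, reversing its orientation changes the sign of the diagram and leaves the tag unchanged. If it is the $f$ loop, reversal preserves the diagram and changes the sign of the tag. In both cases the sum vanishes, so the first contribution is of order $g_s^6$.

For an $ff$ diquark the signal is of order $g_s^4$, and the $f$ lines carry at least four gluon vertices. If the $q$ loop lacks the axial vertex, the $g_s^6$ term cancels as before. If it carries both currents, each side of the cut produces $q\bar qf\bar ff\bar f$ and is at least of order $g_s^4$. The first contribution is therefore of order $g_s^8$. ∎

For $B_c$ and $\Xi_{bc}$, both $w_b$ and $w_c$ arise at leading order. These hadrons measure a mixture of the two angles with weights that must be calculated.

**The absorptive phase.** We evaluate $\tau$ in perturbation theory for a singly heavy tag. Tree-level contributions are real, since they contract the imaginary $\lambda$-odd lepton tensor with an imaginary $\gamma_5$ trace. The leading phase is that of the axial form factor $G_1$ relative to the vector combination $F_1+F_2$. It has two sources.

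At one loop [15], $G_1=F_1-F_2$ and ${\rm Im}\,F_2=4\alpha_sm_f^2/(3s\beta)$, with $\beta=\sqrt{1-4m_f^2/s}$. This contributes $-2\,{\rm Im}\,F_2$.

At two loops, with all quarks but the top massless, the top–bottom triangle adds to $G_1$ the term [16]

$$
\frac{a_b}{2a_f}\Big(\frac{\alpha_s}{\pi}\Big)^2\Big[\ln\frac{-s-i0}{m_t^2}+\text{real terms}\Big].
$$

The three-parton cut of this order adds no phase. Its massless $Zgg^*$ triangle involves only the logarithm of a ratio of two timelike invariants, and the top loop is below threshold. Keeping the leading term of each kind,

$$
\tau_f\simeq-\frac{8\alpha_sm_f^2}{3s\beta}-\frac{a_b}{a_f}\frac{\alpha_s^2}{2\pi}. \tag{14}
$$

Unlike Eqs. (7)–(13), this is a fixed-order result.

## III. Numerical values of the corrections and the sensitivities

Following Ref. [2], we set all mixing angles to $0.232$ and take $m_Z=91.1876$ GeV, $\Gamma_Z=2.4952$ GeV, $m_b=4.9$ GeV and $m_c=1.5$ GeV. We use $\alpha_s(m_Z)=0.118$. Then

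$$
\epsilon=0.072,\quad\kappa=1.403,\quad\gamma_Z=0.0274,\quad\xi_b=0.518,\quad\xi_c=0.143 .
$$

Before radiation, the zeros (11) lie at $86.8$ GeV for $b$ and $89.9$ GeV for $c$.

We adopt the FCC-ee run plan [17], round values for the hadronic cross sections, and $b$ and $c$ fractions of $0.216$ and $0.172$:

| $i$ | $\sqrt{s_i}$ (GeV) | $y_i$ | Luminosity (ab$^{-1}$) | $\sigma_{\rm had}$ (nb) |
|---|---|---|---|---|
| 1 | 87.9 | $-0.0762$ | 40 | 4 |
| 2 | 94.3 | $0.0649$ | 40 | 8 |
| 3 | $m_Z$ | 0 | 125 | 30 |

For the polarized method we assume in addition an electron polarization $P=0.5$, which is not part of that plan. We use the nominal $y_i$ throughout. Radiative return shortens the lever arm, which we expect to raise the scan errors by some tens of per cent.

**The pole method.** With $r_f=v_f/a_f=4|Q_f|\xi_f$, the pole asymmetry is proportional to the dilution times $2r_f/(1+r_f^2)$. Hence

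$$
|\delta\sin^2\theta^f_{\rm eff}|=\xi_f\,\frac{1+r_f^2}{1-r_f^2}\,\Big|\frac{\delta K}{K}\Big| . \tag{15}
$$

The coefficient is $1.46$ for $b$ and $0.19$ for $c$.

**The phase.** Equation (14) gives $\tau_b=-3.1\times10^{-3}$ and $\tau_c=2.1\times10^{-3}$. By Eq. (7) it affects the ordinary pole measurement as well, shifting $A^b_{FB}$ by $-8\times10^{-5}$ and $A^c_{FB}$ by $1.4\times10^{-4}$. These shifts exceed the projected QCD errors of Ref. [8], and a QCD factor computed from $Z$ exchange alone does not contain them.

In the unpolarized scan the phase corrects the $b$ and $c$ angles by $4.2\times10^{-4}$ and $2.9\times10^{-4}$ in magnitude. In the polarized scan only its derivative enters. One-loop running gives $d\tau_b/dy\simeq1.3\times10^{-3}$ and $d\tau_c/dy\simeq-2.3\times10^{-4}$. The entire correction $\xi_f\gamma_Z|d\tau_f/dy|$ is then $1.8\times10^{-5}$ for $b$ and $9\times10^{-7}$ for $c$.

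**The radiative variance.** Accept events with $y_i-y<0.2$. At first order in the soft-photon approximation,

$$
\sigma_i^2\simeq\beta_e\int_0^{0.2}\!du\,u\,\frac{y_i^2+\gamma_Z^2}{(y_i-u)^2+\gamma_Z^2},\qquad\beta_e=\frac{2\alpha}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big)\simeq0.108 . \tag{16}
$$

This gives $\sigma_1^2\simeq0.4\times10^{-3}$ and $\sigma_2^2\simeq3.6\times10^{-3}$, to be used in Eq. (10).

**Statistics.** Across the scan the undiluted asymmetry is, to about 2%,

$$
A_{FB}=S_f(y+2\epsilon\kappa\xi_f),\qquad S_f=\frac{6|Q_f|}{\kappa(1+\epsilon^2)(1+r_f^2)},
$$

so $S_b=0.96$ and $S_c=2.48$. For $N_i$ produced $f\bar f$ events its error is $(\mathcal EN_i)^{-1/2}$, where the tagging power $\mathcal E$ is the efficiency times the squared dilution. Neglecting small correlations, error propagation gives

$$
\delta\xi_f^{\rm pol}\simeq\frac{\xi_f}{S_f(y_2-y_1)}\Big[\sum_{i=1}^2\frac{1+\rho_i^2/P^2}{\mathcal EN_i}\Big]^{1/2},\qquad
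\delta\xi_f^{\rm unpol}\simeq\frac{1}{2\epsilon\kappa S_f}\Big[\sum_{i=1}^3\frac{L_i^2}{\mathcal EN_i}\Big]^{1/2}. \tag{17}
$$

The ratios $\rho_i=A_{FB}/A_{LR}^{FB}$ are $(0.04,\,0.23)$ for $b$ and $(-0.24,\,0.45)$ for $c$. The Lagrange interpolation weights $L_i$ at $y=-X$ are $(1.65,\,0.33,\,-0.98)$ for $b$ and $(0.25,\,-0.15,\,0.90)$ for $c$. Table I collects the sensitivities.

**Table I.** $|\delta\sin^2\theta^f_{\rm eff}|$ per unit of each source, given as $b$ / $c$. The last row is the statistical error times $\sqrt{\mathcal E}$. A dash marks a source that is negligible or covered by another row.

| Source | Pole $A_{FB}$ | Polarized scan | Unpolarized scan |
|---|---|---|---|
| Dilution, $\delta K/K$ | 1.46 / 0.19 | **0** | **0** |
| Slope, $\delta k$ | – | 0.015 / 0.004 | **0** (rest-frame tag) |
| Curvature, $k''/k$ | – | – | 0.0013 / 0.0003 |
| Phase, $\delta\tau$ | 0.38 / 0.18 | **0** | 0.14 / 0.14 |
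| Phase slope, $d\tau/dy$ | – | 0.014 / 0.004 | – |
| $\delta\epsilon/\epsilon$ ($\delta P/P$ if polarized) | 1.45 / 0.19 | 0.53 / 0.15 | 0.52 / 0.14 |
| $\delta\kappa/\kappa$ | – | 0.52 / 0.14 | 0.52 / 0.14 |
| Statistics ($10^{-5}$) | 1.6 / 0.33 | 2.6 / 0.36 | 4.7 / 0.40 |

To compare with Ref. [8], we convert its QCD-modelling errors with Eq. (15). For the polarized scan we assume no progress in QCD. We assign today's relative error of the dilution to its slope, $\delta k=10^{-3}$, as is appropriate for corrections that fall no faster than $1/s$. We then add the whole phase correction linearly as an error. The assumption on $\delta k$ can be partly tested, because the denominator of $T$ measures the energy dependence of the dilution.

**Table II.** QCD-modelling uncertainty of $\sin^2\theta^f_{\rm eff}$, in units of $10^{-5}$. The last row assumes a single-flavour tag with properties 1 and 2.

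| Method | $b$ | $c$ |
|---|---|---|
| Pole, current [8] | 150 | 20 |
| Pole, conservative projection [8] | 32 | 4.3 |
| Pole, aggressive projection [8] | 4.1 | 0.56 |
| Polarized scan, current QCD knowledge | 3.3 | 0.5 |

For an assumed tagging power $\mathcal E=0.2$, adding statistics in quadrature gives $7\times10^{-5}$ for $b$ and $1\times10^{-5}$ for $c$. These are about twenty times below the current pole figures and four to five times below the conservative projection. They are comparable to the aggressive projection, without its assumed advance in hadronization modelling.

The reconstructed $\Xi_{cc}^{++}$ sample of Ref. [2] corresponds to $\mathcal E\sim10^{-6}$. It is limited by statistics to about $4\times10^{-3}$ in any of the three methods. The practical gain therefore comes from using abundant tags with unknown dilution.

## IV. Discussion and Conclusions

The photon couples to a quark with a known charge. Photon and $Z$ exchange create the same hadronic states through the same vector current, so their interference calibrates the tag on the events being measured. Equation (8) is the exact form of this statement, and Eqs. (10) and (12) control what is left over. The estimates of Section III concern QCD modelling and statistics. They are not a complete error budget, for four reasons.

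First, electro-weak corrections beyond effective couplings have not been computed here. They include box diagrams, the energy dependence and imaginary parts of the electro-weak form factors, helicity-flip radiation and initial–final interference. On the pole, Ref. [8] finds the non-resonant uncertainty to be as large as the QCD one. Our method does not remove it, and higher-order calculations like those required by Ref. [12] will be needed to realize the full gain. The inputs $\alpha(m_Z)$, which fixes $\kappa$ together with $G_F$ and $m_Z$, and $P$ or $\epsilon$ must also be known to a relative precision of about $10^{-4}$.

Second, the quantity determined is $v_f$. This is equivalent to the effective angle when $a_f$ has its SM value, as in Ref. [2]. If $a_f$ is instead taken from the partial width $\Gamma_f\propto v_f^2+a_f^2$, then

$$
\delta\ln r_f=(1+r_f^2)\big(\delta\ln v_f-\tfrac12\delta\ln\Gamma_f\big).
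$$

The scan errors grow by factors of $1.48$ for $b$ and $1.15$ for $c$, and the conservative $R_{b,c}$ errors of Ref. [8] add about $8\times10^{-5}$ to each angle. The gain over the conservative pole projection then persists for the $b$ angle, while for charm it is confined to $v_c$.

Third, inclusive tags satisfy properties 1 and 2 only approximately, because of detector charge asymmetries and weak decays of polarized baryons. These effects and the flavour backgrounds must be controlled, as they must on the pole.

Fourth, we have established only the order of the irreducible flavour weights. With $(\alpha_s/\pi)^3\simeq5\times10^{-5}$, their effect may be comparable to the last row of Table II, or larger for charm. Terms of this order also enter the pole method, and the related three-loop vertex corrections are studied in Ref. [18]. For the unpolarized scan, $\tau$ is needed beyond Eq. (14) to match the statistical precision.

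In conclusion, the heavy-quark vector couplings can be extracted from the asymmetries considered in Ref. [2] without knowing the hadronic factor that multiplies them. With the same tag used on both sides of the resonance, wave functions, fragmentation, meson mixing and charge misidentification cancel in its normalization exactly. The energies required are already part of the planned FCC-ee programme.
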